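\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[An elementary characterization of Carnot groups]{The metric characterization of Carnot groups without Hilbert's fifth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a locally compact geodesic space with a transitive isometry group and a dilation is a subFinsler Carnot group. The Lie structure is obtained from the spectrum of one compact operator. The theorems of Gleason--Montgomery--Zippin, Berestovskii and Mitchell are not used.
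\end{abstract}

\maketitle

\section{Introduction}

Carnot groups arise as tangents of subRiemannian manifolds and as asymptotic cones of nilpotent groups. Although they are defined through Lie theory, they can be recognized from their distance alone. The proofs of this fact that we know all pass through the solution of Hilbert's fifth problem. In this note we give a proof that needs only textbook tools.

A metric space $(X,d)$ is \emph{geodesic} if any two points are the ends of an isometric copy of a compact interval. It is \emph{isometrically homogeneous} if any point can be sent to any other by a surjective isometry. A \emph{dilation} is a bijection of $X$ that multiplies all distances by the same factor $\lambda>1$, and $X$ is \emph{self-similar} if it has one. The following is the main theorem of Le Donne's paper \cite{LD}. It was also obtained by Berestovskii; see \cite{Ber04} and \cite[Theorem 11]{Ber14}.

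\begin{theorem}\label{main}
A metric space is isometric to a subFinsler Carnot group if and only if it is
\begin{enumerate}
\item locally compact,
\item geodesic,
\item isometrically homogeneous, and
\item self-similar.
\end{enumerate}
\end{theorem}

\begin{definition}[SubFinsler Carnot groups]
Let $\G$ be a connected, simply connected Lie group whose Lie algebra has a \emph{stratification}
\[
\g=V_1\oplus\dots\oplus V_s,\qquad [V_j,V_1]=V_{j+1},\qquad V_{s+1}=\{0\},
\]
and fix a norm on $V_1$. For a curve $\gamma$ in a Lie group, write $\gamma'(t)\in\g$ for its velocity, left-translated to the identity. An absolutely continuous curve is \emph{horizontal} if $\gamma'\in V_1$ almost everywhere, and then $\Length(\gamma)=\int\norm{\gamma'}$. Let $d_{cc}(p,q)$ be the infimum of the lengths of the smooth horizontal curves from $p$ to $q$. The space $(\G,d_{cc})$ is a \emph{subFinsler Carnot group}.
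\end{definition}

One direction of Theorem \ref{main} is standard. By the Chow--Rashevskii theorem \cite{Mon}, $d_{cc}$ is a finite distance that induces the manifold topology, which gives (1). Left translations give (3). These two properties imply completeness, and a complete, locally compact length space satisfies (2). Finally, the automorphism of $\G$ whose differential is multiplication by $\lambda^j$ on $V_j$ gives (4).

For the other direction, Le Donne combines three theorems. That of Gleason--Montgomery--Zippin \cite{MZ} makes the isometry group a Lie group, that of Berestovskii \cite{Ber88} makes the distance subFinsler, and that of Mitchell \cite{Mit} identifies the tangent cone. Later, Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi \cite[Theorem D]{CKLNO} showed that a connected space satisfying (1), (3) and (4) is a Lie group with a dilating automorphism; see also \cite{LDbook,LN}. This makes tangent cones unnecessary, but it still rests on the structure theory of locally compact groups.

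Our proof replaces all three theorems, and it reproves that result of \cite{CKLNO} on the way. We use Haar measure, the Riesz theory of compact operators, basic Lie theory up to the closed subgroup theorem, and the Chow--Rashevskii theorem as just stated. The idea is to average a function over unit balls and then to compose it with the inverse of the dilation. This operation is compact, and its generalized eigenfunctions with large eigenvalues span a finite-dimensional representation of the isometry group. A volume count and a covering argument show that the representation is faithful.

Several ideas are borrowed. Producing representations from a compact averaging operator goes back to Peter and Weyl. Replacing Montgomery--Zippin theory by a finite-dimensional space of functions is the strategy of Kleiner's proof of Gromov's theorem \cite{Kle}, where the functions are harmonic. Our operator is a discrete-time analogue of the Ornstein--Uhlenbeck semigroups, whose polynomial eigenfunctions on stratified groups were studied by Lust-Piquard \cite{LP}. For Lie groups, the splitting into a contracted part and a compact part is due to Hazod and Siebert \cite{HS}, and the grading by moduli of eigenvalues appears in Siebert's work \cite{Sie}. Proposition \ref{carnot} is known: it combines this grading with a special case of Berestovskii's theorem, which we prove directly. What we have not found elsewhere is the construction in Proposition \ref{rep} and its use in place of Hilbert's fifth problem.

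\subsection*{Two examples}
These are not needed in the proof, but they show what to expect.

1. On $\R$, the operator is $Tf(x)=(\phi*f)(x/\lambda)$, where $\phi$ is a bump function of integral one. It sends $x^k$ to $\lambda^{-k}x^k$ plus terms of lower degree. So it has a polynomial eigenfunction of each degree, and the isometries of $\R$ act faithfully on the span of the first two.

2. The field $\mathbb Q_p$ satisfies (1), (3) and (4) without being a real Lie group. Connectedness must therefore be used somewhere. It enters in Proposition \ref{lie}.

\section{Proof of the characterization}

We prove three propositions, which produce in turn a representation, a Lie group and a stratification. The theorem is deduced at the end.

Let $X$ satisfy (1), (3) and (4), and fix $o\in X$. Composing a dilation with an isometry and taking a power, we get a dilation $\delta$ of factor $\lambda\ge2$ that fixes $o$. Some closed ball about $o$ is compact, so by scaling all closed balls $B(x,t)$ are compact.

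Let $G$ be the isometry group of $X$ with the compact-open topology, and let $K$ be the stabilizer of $o$. Write $|x|=d(o,x)$ for $x\in X$ and $|g|=|go|$ for $g\in G$. By the Arzel\`a--Ascoli theorem, the sets $\{g:|g|\le t\}$ are compact. In particular $G$ is locally compact and $K$ is compact. The formula
\[
\alpha(g)=\delta^{-1}g\delta
\]
defines an automorphism of the topological group $G$, and $|\alpha(g)|=|g|/\lambda$.

Let $\mu$ be the image of a left Haar measure under $g\mapsto go$. It is $G$-invariant, and it is finite and positive on balls of positive radius. Since $\alpha$ multiplies Haar measure by a constant, there is $M\ge1$ such that
\begin{equation}\label{volume}
\mu(B(o,\lambda t))=M\mu(B(o,t))\qquad\text{for all }t>0.
\end{equation}

\begin{proposition}\label{rep}
There are a finite-dimensional complex vector space $P$, a continuous homomorphism $\rho:G\to\GL(P)$ and an element $\tau\in\GL(P)$ such that
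\begin{enumerate}
\item[(a)] $\rho(\alpha(g))=\tau^{-1}\rho(g)\tau$ for all $g\in G$;
\item[(b)] the set $S=\{g\in\ker\rho:|g|\le1\}$ generates a compact open subgroup $U$ of $\ker\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The operator.} Let $\mathcal B$ be the Banach space of continuous functions $f:X\to\mathbb C$ with
\[
\norm f=\sup_{x\in X} e^{-|x|}|f(x)|<\infty.
\]
Note that $\norm{f\circ g}\le e^{|g|}\norm f$ for $g\in G$. Let $\phi(t)$ be the multiple of $\max(0,1-t)$ for which $\int\phi(d(x,y))\,d\mu(y)=1$; by homogeneity, this integral does not depend on $x$. Define
\[
Tf(x)=\int_X\phi\bigl(d(\delta^{-1}x,y)\bigr)f(y)\,d\mu(y).
\]
The functions $Tf$ with $\norm f\le1$ satisfy $|Tf(x)|\le e^{1+|x|/2}$. They are equicontinuous on each ball, because $\phi$ is Lipschitz with bounded support. So any sequence of them has a subsequence that converges uniformly on balls, and by the bound it converges in $\mathcal B$. Thus $T$ is a compact operator on $\mathcal B$. Since $\delta^{-1}g=\alpha(g)\delta^{-1}$ and $\mu$ is invariant, we have
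\begin{equation}\label{intertwine}
(T^nf)\circ g=T^n\bigl(f\circ\alpha^n(g)\bigr)\qquad(g\in G,\ n\ge0).
\end{equation}

Choose $r\in(0,1/M)$ that is not the modulus of an eigenvalue of $T$. By Riesz theory, $\mathcal B=P\oplus R$, where $P$ and $R$ are closed and $T$-invariant, $P$ is finite-dimensional, and the spectra of $\tau:=T|_P$ and $T|_R$ lie in $\{|z|>r\}$ and $\{|z|<r\}$ respectively. Let $Q$ be the projection onto $R$ along $P$. It commutes with $T$, and the spectral radius formula gives
\begin{equation}\label{decay}
r^{-n}\norm{T^nQ}\to0,\qquad r^n\norm{\tau^{-n}}\to0.
\end{equation}

\emph{Proof of \textup{(a)}.} Let $p\in P$ and $g\in G$. Applying \eqref{intertwine} to $f=\tau^{-n}p$, we find
\[
\norm{Q(p\circ g)}\le\norm{T^nQ}\,e^{|g|}\,\norm{\tau^{-n}}\,\norm p\longrightarrow0 .
\]
Hence $p\circ g\in P$, and $\rho(g)p=p\circ g^{-1}$ defines a representation on $P$. It is continuous because point evaluations span the dual of $P$. Now (a) is the case $n=1$ of \eqref{intertwine}.

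\emph{Proof of \textup{(b)}.} The set $S$ is a symmetric neighborhood of the identity in $\ker\rho$. So $U$ is open, hence closed, in $\ker\rho$, and it suffices to show that the orbit $Uo$ is bounded. Suppose it is not. Given $n$, take a shortest word $s_1\cdots s_m$ in $S$ with $|s_1\cdots s_m|>5\lambda^n$. Put $x_0=o$ and $x_i=s_1\cdots s_io$.

By minimality, $|x_i|\le5\lambda^n$ for $i<m$. Also $d(x_i,x_j)>1$ for $j\ge i+2$, since otherwise $s_{i+1}\cdots s_j$ would belong to $S$. Thus the balls $B(x_i,1/2)$ with $i<m$ even are disjoint and lie in $B(o,6\lambda^n)$. By \eqref{volume},
\[
m\le cM^n,\qquad\text{where }c=2\mu(B(o,6))/\mu(B(o,1/2)).
\]

Fix a continuous $f:X\to[0,1]$ equal to $0$ on $B(o,2)$ and to $1$ outside $B(o,3)$. The number $T^nf(x)$ is an average of values of $f$ on $B(\delta^{-n}x,2)$, because $1+\lambda^{-1}+\lambda^{-2}+\dots\le2$. Hence $T^nf(x_0)=0$ and $T^nf(x_m)=1$.

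Next, put $f_i=f\circ\alpha^n(s_1\cdots s_{i-1})$, so that $\norm{f_i}\le1$. By \eqref{intertwine},
\[
T^nf(x_i)-T^nf(x_{i-1})=T^nf_i(s_io)-T^nf_i(o).
\]
Since $s_i\in\ker\rho$, each function in $P$ has the same value at $s_io$ as at $o$. So we may replace $T^n$ by $T^nQ$ on the right, and the difference is at most $(e+1)\norm{T^nQ}$ in modulus. Summing over $i$ gives
\[
1\le(e+1)\,c\,M^n\norm{T^nQ}.
\]
As $M<1/r$, this contradicts \eqref{decay} for large $n$.
\end{proof}

\begin{proposition}\label{lie}
If $X$ is also connected, then $G$ has a closed subgroup $H$ such that $\alpha(H)=H$, the map $h\mapsto ho$ is a homeomorphism from $H$ onto $X$, and $H$ is a simply connected Lie group.
\end{proposition}

\begin{proof}
Take $\rho$, $\tau$ and $U$ from Proposition \ref{rep}, and put $N=\ker\rho$. By (a), $\alpha(N)=N$.

\emph{Step 1: the subgroup $H$.} Let $\mathcal A\subset\operatorname{End}(P)$ be the linear span of $\rho(G)$. It is an algebra, with the automorphism $\beta(a)=\tau^{-1}a\tau$. For each $g\in G$, the sequence $(\alpha^n(g))_{n\ge0}$ stays in a compact set, so $\beta^n(\rho(g))=\rho(\alpha^n(g))$ is bounded. Hence the powers $\beta^n$, $n\ge0$, are bounded. It follows that the eigenvalues of $\beta$ have modulus at most one, and those of modulus one have only trivial Jordan blocks.

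Choose $n_j\to\infty$ such that $\zeta^{n_j}\to1$ for each eigenvalue $\zeta$ of modulus one. Then $\beta^{n_j}$ converges to a projection $\pi$, and $\beta^n\to0$ on $\ker\pi$. As a limit of powers of $\beta$, the map $\pi$ is multiplicative, fixes $I$ and commutes with $\beta$. Therefore $\sigma=\pi\circ\rho:G\to\GL(P)$ is a continuous homomorphism, and
\[
H:=\ker\sigma
\]
is a closed subgroup with $N\subset H$ and $\alpha(H)=H$.

Given $g\in G$, let $k$ be a cluster point of $\alpha^{n_j}(g)$. Then $k\in K$ and $\rho(k)=\sigma(g)$. Applying $\pi$ gives $\sigma(k)=\sigma(g)$, so $gk^{-1}\in H$. Thus $G=HK$, and $H$ is transitive on $X$. The orbit map is proper, so it identifies $H/(H\cap K)$ homeomorphically with $X$.

Moreover, $H\cap K\subset U$. Indeed, if $k\in H\cap K$, then the conjugates $\beta^{n_j}(\rho(k))$ of $\rho(k)$ tend to $I$, so all eigenvalues of $\rho(k)$ equal $1$. Its powers are bounded because $K$ is compact. Hence $\rho(k)=I$ and $k\in S$.

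\emph{Step 2: $L=H/N$ is a connected, simply connected Lie group.} By Step 1, $F(ho)=hN$ defines a continuous map from $X$ onto $L$, so $L$ is connected. Denote again by $\alpha$ the induced automorphism of $L$; then $\alpha\circ F=F\circ\delta^{-1}$. Since $H\to L$ is open, every compact subset of $L$ lies in the image under $F$ of a ball. Consequently,
\begin{equation}\label{contract}
\alpha^n\to1\quad\text{uniformly on compact subsets of }L.
\end{equation}

The injective homomorphism $\rho:L\to\GL(P)$ is proper. If not, some sequence $\ell_i$ leaves every compact set while $\rho(\ell_i)$ stays bounded. Fix a compact neighborhood $W$ of $1$ in $L$, and let $m_i\ge0$ be least with $\alpha^{m_i}(\ell_i)\in W$. Then $m_i\to\infty$, and the points $\alpha^{m_i}(\ell_i)$ eventually lie in $W\setminus\alpha(W)$, so they cluster at some $\ell\ne1$. But $\rho(\ell_i)-I$ is a bounded sequence in $\ker\pi$, so $\beta^{m_i}(\rho(\ell_i)-I)\to0$. This gives $\rho(\ell)=I$, a contradiction.

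Thus $L$ is isomorphic to a closed subgroup of $\GL(P)$, and so it is a Lie group. By \eqref{contract}, each loop in $L$ is carried into a coordinate ball by one of the homeomorphisms $\alpha^n$. Hence $L$ is simply connected.

\emph{Step 3: $N$ is trivial.} Since $U$ is compact, and open in the normal subgroup $N$, we have $hUh^{-1}\subset U$ for all $h\in H$ near $1$. So the normalizer $H'$ of $U$ in $H$ is open. As $H\cap K\subset U\subset H'$, both $H/H'$ and $H/U$ are continuous images of $X$, hence connected. The first is also discrete, so $H'=H$ and $U$ is normal in $H$.

Now $H/U\to L$ is the quotient by the discrete subgroup $N/U$. It is therefore a connected covering of a simply connected manifold, and so it is injective. This means that $N=U$, which is compact. The orbit $No$ is then bounded, and it is $\delta$-invariant because $\alpha(N)=N$. Hence $No=\{o\}$. Being normal in the transitive group $G$, the group $N$ fixes every point, so $N=\{1\}$. We conclude that $H=L$ and $H\cap K=\{1\}$.
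\end{proof}

Geodesics are needed only in the last proposition.

\begin{proposition}\label{carnot}
Let $\G$ be a connected, simply connected Lie group with a left-invariant geodesic distance $d$ that induces its topology. If some automorphism $\delta$ of $\G$ is a dilation, then $(\G,d)$ is a subFinsler Carnot group.
\end{proposition}

\begin{proof}
\emph{The norm.} Write $|g|=d(1,g)$. For $v$ in the Lie algebra $\g$, set
\[
\norm v=\sup_{t>0}\frac{|\exp(tv)|}{t}\in[0,\infty],\qquad V_1=\{v\in\g:\norm v<\infty\}.
\]
Then $\norm v>0$ for $v\ne0$, and $\norm{av}=|a|\norm v$ for real $a\neq0$. We claim that
\begin{equation}\label{lsc}
\norm v\le\liminf_{j\to\infty}\frac{|\exp(t_jv_j)|}{t_j}\qquad\text{whenever }v_j\to v,\ t_j\to0^+ .
\end{equation}
Indeed, for $t>0$ the elements $\exp(t_jv_j)^{\lfloor t/t_j\rfloor}$ converge to $\exp(tv)$, and their distance from $1$ is at most $(t/t_j)|\exp(t_jv_j)|$.

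By \eqref{lsc}, a curve $\gamma$ that is $a$-Lipschitz for $d$ satisfies $\norm{\gamma'(t)}\le a$ wherever it is differentiable. For $v,w\in V_1$, applying \eqref{lsc} to $\exp(tv)\exp(tw)=\exp(t(v+w)+O(t^2))$ gives $\norm{v+w}\le\norm v+\norm w$. So $V_1$ is a normed vector space.

\emph{Geodesics are horizontal.} Fix a left-invariant Riemannian metric, with distance $d_R$. The ratio $d_R(1,g)/|g|$ is bounded for $g\ne1$ near $1$. Otherwise there would be Riemannian unit vectors $v_j\to v$ and numbers $t_j\to0^+$ with $|\exp(t_jv_j)|/t_j\to0$, and \eqref{lsc} would give $\norm v=0$. Hence a unit-speed $d$-geodesic $\gamma$ is Lipschitz for $d_R$. It is therefore absolutely continuous, and $\norm{\gamma'}\le1$ almost everywhere. We have shown that
\begin{equation}\label{join}
\text{any $p,q\in\G$ are joined by a horizontal curve of length at most $d(p,q)$.}
\end{equation}

\emph{The stratification.} A horizontal curve starting at $1$ stays in the connected Lie subgroup whose algebra is generated by $V_1$. So $V_1$ generates $\g$, by \eqref{join}. That is, if we define $V_{j+1}=[V_j,V_1]$, then the spaces $V_j$ span $\g$.

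Let $\lambda>1$ be the factor of $\delta$. The definition of the norm gives $\norm{\delta_*v}=\lambda\norm v$. Hence $\delta_*$ preserves $V_1$, and all its complex eigenvalues there have modulus $\lambda$. The iterated bracket maps $V_1^{\otimes j}$ onto $V_j$ and commutes with the action of $\delta_*$, so the eigenvalues on $V_j$ have modulus $\lambda^j$. These moduli are distinct for distinct $j$. Therefore the sum of the $V_j$ is direct, only finitely many are nonzero, and they form a stratification.

\emph{The distance.} Let $d_{cc}$ be the subFinsler distance of $(V_1,\norm\cdot)$, and let $D$ be either $d$ or $d_{cc}$. In both cases $D$ is continuous and left-invariant, and $D(1,\exp v)\le\norm v$ for $v\in V_1$. It follows that every horizontal curve $\gamma:[0,1]\to\G$ satisfies
\begin{equation}\label{length}
D(\gamma(0),\gamma(1))\le\Length(\gamma).
\end{equation}
If $\gamma'$ is a step function, this is the triangle inequality. In general, approximate $\gamma'$ in $L^1([0,1];V_1)$ by step functions, and take the curves from $\gamma(0)$ with these velocities. Their lengths converge to that of $\gamma$, and their endpoints converge to $\gamma(1)$ by Gronwall's inequality.

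With $D=d$, \eqref{length} gives $d\le d_{cc}$. With $D=d_{cc}$ and the curves of \eqref{join}, it gives $d_{cc}\le d$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
We saw in the introduction that subFinsler Carnot groups satisfy (1)--(4). Conversely, let $X$ satisfy (1)--(4). It is connected, so Proposition \ref{lie} identifies it with a connected, simply connected Lie group $H$ through $h\mapsto ho$. The distance becomes a left-invariant geodesic distance that induces the topology of $H$. Since $\delta(ho)=\alpha^{-1}(h)o$, the dilation $\delta$ becomes the automorphism $\alpha^{-1}$. By Proposition \ref{carnot}, $X$ is isometric to a subFinsler Carnot group.
\qed

\begin{thebibliography}{CKLNO24}

\bibitem[Ber88]{Ber88}
V.~N. Berestovskii, \emph{Homogeneous manifolds with an intrinsic metric. I}, Sibirsk. Mat. Zh. \textbf{29} (1988), no.~6, 17--29.

\bibitem[Ber04]{Ber04}
V.~N. Berestovskii, \emph{Similarly homogeneous locally complete spaces with an intrinsic metric}, Izv. Vyssh. Uchebn. Zaved. Mat. (2004), no.~11, 3--22.

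\bibitem[Ber14]{Ber14}
V.~N. Berestovskii, \emph{Locally compact homogeneous spaces with inner metric}, arXiv:1412.7893.

\bibitem[CKLNO24]{CKLNO}
M.~G. Cowling, V.~Kivioja, E.~Le Donne, S.~Nicolussi Golo, and A.~Ottazzi, \emph{From homogeneous metric spaces to Lie groups}, C. R. Math. \textbf{362} (2024), 943--1014.

\bibitem[HS88]{HS}
W.~Hazod and E.~Siebert, \emph{Automorphisms on a Lie group contracting modulo a compact subgroup and applications to semistable convolution semigroups}, J. Theoret. Probab. \textbf{1} (1988), 211--225.

\bibitem[Kle10]{Kle}
B.~Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer. Math. Soc. \textbf{23} (2010), 815--829.

\bibitem[LD15]{LD}
E.~Le Donne, \emph{A metric characterization of Carnot groups}, Proc. Amer. Math. Soc. \textbf{143} (2015), 845--849; arXiv:1304.7493.

\bibitem[LD24]{LDbook}
E.~Le Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

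\bibitem[LN19]{LN}
E.~Le Donne and S.~Nicolussi Golo, \emph{Metric Lie groups admitting dilations}, arXiv:1901.02559.

\bibitem[LP09]{LP}
F.~Lust-Piquard, \emph{Ornstein--Uhlenbeck semi-groups on stratified groups}, arXiv:0907.1143.

\bibitem[Mit85]{Mit}
J.~Mitchell, \emph{On Carnot--Carath\'eodory metrics}, J. Differential Geom. \textbf{21} (1985), 35--45.

\bibitem[Mon02]{Mon}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr., vol.~91, Amer. Math. Soc., 2002.

\bibitem[MZ55]{MZ}
D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem[Sie86]{Sie}
E.~Siebert, \emph{Contractive automorphisms on locally compact groups}, Math. Z. \textbf{191} (1986), 73--90.

\end{thebibliography}

\end{document}
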